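\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\mt}{{\mathbb T^n}}
\newcommand{\mf}{\mathscr F}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\ds}{\,\mathrm d\sigma}
\newcommand{\dhh}{\,\mathrm dh}
\newcommand{\ep}{\boldsymbol\varepsilon}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
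\newcommand{\bfS}{\mathbf S}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfxi}{\boldsymbol\xi}
\newcommand{\bfphi}{\boldsymbol\varphi}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Electro-rheological fluids: a short existence proof]{Electro-rheological fluids with a random exponent: a short construction of martingale solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breit and Gmeineder that the stochastic equations of an electro-rheological fluid have a weak martingale solution if the random exponent satisfies $p\geq p^->\frac{3n}{n+2}$. Compactness of the velocity gradients is obtained by applying It\^o's formula to a truncation of the kinetic energy of the small scales. No second derivatives of the velocity are estimated. The argument also removes the Sobolev regularity of the data, the restriction on $p^+/p^-$ and the log-H\"older continuity of $p$ in time.
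\end{abstract}

\subjclass[2020]{60H15, 35R60, 76A05, 35Q35}
\keywords{Electro-rheological fluids, variable exponent, martingale solution, energy flux}
\maketitle

\section{Introduction}

The viscosity of an electro-rheological fluid responds to an applied electric field. In the model of Rajagopal and R\r{u}\v{z}i\v{c}ka \cite{RaRu,Ru} this is expressed by a power law whose exponent $p$ depends on the field, and therefore on time and position. If the field and the forces are uncertain, one is led to the system
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\dd\bfv&=\big[\Div\bfS_p(\ep(\bfv))-\Div(\bfv\otimes\bfv)-\nabla\pi+\bff\big]\dt+\Phi(\bfv)\,\dd W,\\
\Div\bfv&=0,\qquad \bfv(0)=\bfv_0,
\end{aligned}\right.
\end{equation}
for the velocity $\bfv$ and the pressure $\pi$ in $Q=(0,T)\times\mt$, where $\mt=\R^n/\mathbb Z^n$ and $n\in\{2,3\}$. Here $\ep(\bfv)$ is the symmetric part of $\nabla\bfv$, $W$ is a cylindrical Wiener process, and
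\begin{equation}\label{eq:stress}
\bfS_p(\bfxi)=\mu(1+|\bfxi|)^{p-2}\bfxi,\qquad\mu>0,\quad p=p(\omega,t,x).
\end{equation}

For $p\equiv2$ martingale solutions were constructed by Flandoli and G\c{a}tarek \cite{FlGa}. For other exponents the stress is nonlinear in $\ep(\bfv)$, and the main task is to prove strong convergence of the gradients of approximate solutions. If $p<\frac{3n+2}{n+2}$, the solution need not be an admissible test function, so the usual monotonicity argument does not apply. Two ways around this have been used for stochastic equations. The first, which originates in \cite[Chap.~5]{MNRR}, tests with $\Delta\bfv$ and derives weighted bounds for $\nabla^2\bfv$. Terasawa and Yoshida \cite{TeYo} used it for constant $p$. The second combines Wolf's $L^\infty$-truncation \cite{Wo} with a decomposition of the pressure. It reaches constant exponents $p>\frac{2n+2}{n+2}$ in bounded domains, see Breit \cite{Br} and also \cite{TWW}. Without noise, Lipschitz truncation reaches $p>\frac{2n}{n+2}$ \cite{DRW}, and Zhikov and Pastukhova \cite{ZP1,ZP2} treat variable exponents at the energy level by compensated compactness.

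Breit and Gmeineder \cite{BG} introduced \eqref{eq:system} with a random exponent. Following the first route, they proved that a weak martingale solution exists for data in $W^{1,2}$ if $\frac{3n}{n+2}<p^-\leq p\leq p^+<\frac{n+2}{n}p^-$. We give a simpler proof of this theorem, under weaker assumptions.

Let $\bfv_\delta$ be the spatial mollification of $\bfv$. We study the quantity
\[
K_\delta(\bfv)=\int_\mt\bfv\cdot(\bfv-\bfv_\delta)\dx,
\]
which measures the kinetic energy at scales below $\delta$. Its evolution is obtained by testing with $\bfv-\bfv_\delta$. By convexity, the viscous term then controls $\ep(\bfv-\bfv_\delta)$ up to a small error. The convective term is small as long as $K_\delta(\bfv)\leq\delta^\theta$, provided $\theta>\frac{n+2}{3}$. By Sobolev's embedding, the remaining times are rare if $\theta<n+2-\frac{2n}{p^-}$, and we discard them by truncating the real number $K_\delta(\bfv)$. Both conditions on $\theta$ can be met exactly when $p^->\frac{3n}{n+2}$. It follows that $\nabla\bfv-\nabla\bfv_\delta$ is small uniformly along the Galerkin sequence, which is the required compactness. The proof needs no second derivatives, no pressure, no theory of variable exponent spaces and no distinction between $p^-<2$ and $p^-\geq2$.

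The ingredients have well-known sources. The formula for the convective term is the one used by Duchon and Robert \cite{DuRo} in connection with Onsager's conjecture, see also \cite{CET}. Concave functions of a norm, namely of $\|\nabla\bfv\|_2^2$, are used in \cite{MNRR,TeYo,BG}. Freezing the exponent before applying Jensen's inequality is the standard device of Zhikov and Diening for mollifiers, see \cite{DHHR}. Our contribution is to combine these into the estimate of Proposition~\ref{prop:key}, which we have not seen elsewhere. The Galerkin scheme and the final limit passage are standard.

Section~\ref{sec:framework} contains the setting and the results, and Section~\ref{sec:galerkin} the Galerkin approximation. The main theorem is proved in Section~\ref{sec:weak}. Section~\ref{sec:2d} is a supplement on the range $p^->1$ in two dimensions.

\section{Framework and Main Results}\label{sec:framework}

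\subsection{Function Space Setup}
We write $\|\cdot\|_r$ and $\|\cdot\|_{1,r}$ for the norms of $L^r(\mt)$ and $W^{1,r}(\mt)$, and $\langle\cdot,\cdot\rangle$ for the integral over $\mt$ of the pointwise scalar product. The spaces $H^s=W^{s,2}(\mt)$ are normed through the Fourier coefficients $\hat\bfu_j$, $j\in\mathbb Z^n$. The subscript $\Div$ indicates divergence-free fields. We use the Korn--Poincar\'e inequality
\begin{equation}\label{eq:korn}
\|\bfu-\hat\bfu_0\|_{1,r}\leq c\,\|\ep(\bfu)\|_r\qquad(1<r<\infty)
\end{equation}
and the Sobolev embeddings
\begin{equation}\label{eq:sob}
W^{1,r}\hookrightarrow L^{\frac{nr}{n-r}}\quad(1\leq r<n),\qquad
W^{1,r}\hookrightarrow H^{1+\frac n2-\frac nr}\quad(1<r\leq2).
\end{equation}
Constants $c$ may depend on the data, but not on the parameters $N$ and $\delta$ below.

\subsection{Probability Setup}
Let $(e_k)$ be an orthonormal basis of a Hilbert space $\mathfrak U$, and let $W=\sum_k\beta_ke_k$ with independent Brownian motions $\beta_k$. The paths of $W$ are continuous in the larger Hilbert space $\mathfrak U_0$ with norm $\|\sum_k a_ke_k\|^2=\sum_ka_k^2/k^2$. The noise coefficient is $\Phi(\bfu)e_k=g_k(\bfu(\cdot))$, where $g_k\in C^1(\R^n;\R^n)$ and
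\begin{equation}\label{eq:phi}
\sum_k|g_k(y)|^2\leq L(1+|y|^2),\qquad\sum_k|\nabla g_k(y)|^2\leq L\qquad(y\in\R^n).
\end{equation}
In particular, $\sum_k|g_k(y)-g_k(y')|^2\leq L|y-y'|^2$.

\subsection{Martingale solutions}
The data are prescribed by a Borel probability measure $\Lambda$ on $L^2_{\Div}(\mt)\times L^2(Q)\times C^0([0,T]\times\mt)$, with marginals $\Lambda_0,\Lambda_\bff,\Lambda_p$. We set
\[
C_r=\int\|\bfu\|_2^{2r}\,\dd\Lambda_0(\bfu)+\int\|\mathbf g\|_{L^2(Q)}^{2r}\,\dd\Lambda_\bff(\mathbf g).
\]
The notion of solution is that of \cite[Def.~2.1]{BG}.

\begin{definition}[Weak martingale solution]\label{def:weak}
We call $\big((\Omega,\mf,(\mf_t),\p),\bfv,\bff,p,W\big)$ a weak martingale solution to \eqref{eq:system}--\eqref{eq:stress} with data $\Lambda$ if the following hold.
\begin{enumerate}
\item[(a)] The filtration is complete and right-continuous, and $W$ is a cylindrical $(\mf_t)$-Wiener process.
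\item[(b)] The processes $\bfv,\bff,p$ are progressively measurable, $\bff\in L^2(\Omega;L^2(Q))$, $p\in L^2(\Omega;C^0([0,T]\times\mt))$, and $(\bfv(0),\bff,p)$ has law $\Lambda$.
\item[(c)] Almost surely, $\bfv\in C_w([0,T];L^2_{\Div}(\mt))$ and $|\ep(\bfv)|^p\in L^1(Q)$.
\item[(d)] For all $\bfphi\in C^\infty_{\Div}(\mt)$ and $t\in[0,T]$ we have almost surely
\begin{multline}\label{eq:weak}
\langle\bfv(t)-\bfv(0),\bfphi\rangle+\int_0^t\Big(\langle\bfS_p(\ep(\bfv))-\bfv\otimes\bfv,\ep(\bfphi)\rangle-\langle\bff,\bfphi\rangle\Big)\ds\\
=\sum_k\int_0^t\langle g_k(\bfv),\bfphi\rangle\,\dd\beta_k.
\end{multline}
\end{enumerate}
\end{definition}

\begin{theorem}[Weak martingale solution]\label{thm:main}
Let $n\in\{2,3\}$. Assume \eqref{eq:phi} and $C_2<\infty$. Suppose that $\Lambda_p$-almost every $p$ satisfies
\begin{equation}\label{eq:p}
p^-\leq p\leq p^+,\qquad|p(t,x)-p(t,y)|\leq c_p|x-y|\quad\text{for all }t,x,y,
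\end{equation}
with finite constants $p^-,p^+,c_p$, and that
\begin{equation}\label{eq:threshold}
p^->\frac{3n}{n+2}.
\end{equation}
Then \eqref{eq:system}--\eqref{eq:stress} has a weak martingale solution with data $\Lambda$. For every $r\geq1$ it satisfies
\begin{equation}\label{eq:energy}
\E\bigg[\Big(\sup_{0\leq t\leq T}\|\bfv(t)\|_2^2+\int_Q|\ep(\bfv)|^p\dx\dt\Big)^r\bigg]\leq c(r)\,(1+C_r).
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Thm.~2.2]{BG}. There it is assumed in addition that $C_r<\infty$ for all $r$, that $p^+<\frac{n+2}{n}p^-$, that $p$ is log-H\"older continuous in $(t,x)$ with an integrable constant, and that
\begin{equation}\label{eq:H1data}
\int\|\bfu\|_{1,2}^2\,\dd\Lambda_0(\bfu)+\int\|\mathbf g\|^2_{L^2(0,T;W^{1,2})}\,\dd\Lambda_\bff(\mathbf g)<\infty.
\end{equation}
We do not address the further results of \cite{BG} on uniqueness and strong solutions.
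\end{remark}

In two dimensions, \cite{BG} also treats exponents close to $1$. For completeness we include the corresponding existence statement. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[Two dimensions]\label{thm:2d}
If $n=2$ and \eqref{eq:H1data} holds, then \eqref{eq:threshold} can be replaced by $p^->1$ in Theorem~\ref{thm:main}.
\end{theorem}

Since $p^-$ may be decreased and $p^+$ increased, we assume from now on that $p^-\leq2\leq p^+$.

\section{Galerkin approximation}\label{sec:galerkin}

In this section we only need $p^->1$. Take $(\bfv_0,\bff,p)$ with law $\Lambda$ and an independent cylindrical Wiener process $W$. We use the usual augmentation of the filtration $\sigma(\bfv_0,\bff,p,W|_{[0,t]})$. Let $X_N$ be the space of real divergence-free trigonometric polynomials with frequencies $|j|\leq N$, and let $P_N$ be the $L^2$-orthogonal projection onto $X_N$. It acts on each Fourier coefficient as an orthogonal projection. In $X_N$ we solve
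\begin{equation}\label{eq:gal}
\dd\bfv^N=P_N\big[\Div\big(\bfS_p(\ep(\bfv^N))-\bfv^N\otimes\bfv^N\big)+\bff\big]\dt+\sum_{k\leq N}P_Ng_k(\bfv^N)\,\dd\beta_k
\end{equation}
with $\bfv^N(0)=P_N\bfv_0$. Denote the drift by $b(t,\bfu)$. The coefficients are progressively measurable and locally Lipschitz in $\bfu$, uniformly in $(\omega,t)$, and $b(\cdot,0)=P_N\bff$ is integrable in time. Since $\langle\Div(\bfu\otimes\bfu),\bfu\rangle=0$, we also have
\[
2\langle b(t,\bfu),\bfu\rangle+\sum_{k\leq N}\|P_Ng_k(\bfu)\|_2^2\leq(1+L+\|\bff(t)\|_2^2)(1+\|\bfu\|_2^2).
\]
A finite-dimensional equation with these properties has a unique solution on $[0,T]$, see \cite[Thm.~3.1.1]{PrRo}.

\begin{lemma}\label{lem:apriori}
The estimate \eqref{eq:energy} holds for $\bfv^N$, uniformly in $N$. Moreover, for $m=\frac{p^+}{p^+-1}$ and some $\alpha>0$,
\begin{align}
\E\int_0^T\Big(\|\bfv^N\|_{1,p^-}^{p^-}+\|\bfS_p(\ep(\bfv^N))\|_m^m\Big)\dt&\leq c,\label{eq:space}\\
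\E\,\|\bfv^N\|_{C^\alpha([0,T];H^{-3})}&\leq c.\label{eq:time}
\end{align}
\end{lemma}

\begin{proof}
Put $\mathcal E(t)=\sup_{\sigma\leq t}\|\bfv^N(\sigma)\|_2^2+\int_0^t\int_\mt|\ep(\bfv^N)|^p\dx\ds$. It\^o's formula for $\|\bfv^N\|_2^2$ and the inequality $|\bfxi|^p\leq c\,(1+\bfS_p(\bfxi):\bfxi)$ give
\[
\mathcal E(t)\leq c\Big(1+\|\bfv_0\|_2^2+\|\bff\|_{L^2(Q)}^2+\int_0^t\mathcal E\ds+\sup_{[0,t]}|M|\Big),
\]
where $M=\sum_{k\leq N}\int_0^\cdot\langle g_k(\bfv^N),\bfv^N\rangle\,\dd\beta_k$. The quadratic variation of $M$ at time $t$ is at most $c\,\mathcal E(t)\int_0^t(1+\mathcal E)\ds$. Let $C_r<\infty$, and stop all processes when $\mathcal E$ first exceeds $R$. For $\kappa>0$ the inequalities of Burkholder--Davis--Gundy and Young yield
\[
\E\sup_{[0,t]}|M|^r\leq\kappa\,\E\,\mathcal E(t)^r+c(\kappa)\int_0^t(1+\E\,\mathcal E^r)\ds.
\]
We absorb the first term, apply Gronwall's lemma and let $R\to\infty$. This proves \eqref{eq:energy}. Then \eqref{eq:space} follows from \eqref{eq:korn} and $|\bfS_p(\bfxi)|^m\leq c(1+|\bfxi|^p)$.

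As $L^1\hookrightarrow H^{-2}$, the $H^{-3}$-norm of the drift is at most $c\,(\|\bfS_p(\ep(\bfv^N))\|_1+\|\bfv^N\|_2^2+\|\bff\|_2)$. This is bounded in $L^m(\Omega\times(0,T))$, so the time integral of the drift satisfies \eqref{eq:time} for $\alpha\leq1/p^+$. By Burkholder--Davis--Gundy and \eqref{eq:energy} with $r=2$, an increment of the stochastic integral over $[t,t']$ has fourth moment at most $c|t'-t|^2$ in $L^2(\mt)$. Kolmogorov's criterion gives \eqref{eq:time} for this term if $\alpha<1/4$.
\end{proof}

\section{Analytically weak solutions}\label{sec:weak}

We now prove Theorem~\ref{thm:main}. Set
\[
q=\frac{3n}{n+2},\qquad\text{so that}\qquad1<q<p^-\leq2.
\]

\subsection{Fractional differentiability}\label{subsec:frac}
Fix an even function $\rho\in C_c^\infty(B_1)$ with $\rho\geq0$ and $\int\rho=1$. For $0<\delta<\frac12$ let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$ and $\bfu_\delta=\rho_\delta*\bfu$, and write $\tau_h\bfu=\bfu(\cdot+h)-\bfu$. Since $\rho$ is even, expanding the product shows that
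\begin{equation}\label{eq:polar}
\langle\bfz,\bfu-\bfu_\delta\rangle=\frac12\int_{\R^n}\rho_\delta(h)\,\langle\tau_h\bfz,\tau_h\bfu\rangle\dhh.
\end{equation}
The energy of the small scales is
\begin{equation}\label{eq:K}
K_\delta(\bfu):=\langle\bfu,\bfu-\bfu_\delta\rangle=\frac12\int_{\R^n}\rho_\delta(h)\|\tau_h\bfu\|_2^2\dhh=\sum_j\big(1-\hat\rho(\delta j)\big)|\hat\bfu_j|^2.
\end{equation}
The multiplier $1-\hat\rho(y)=\int\rho(h)(1-\cos(2\pi y\cdot h))\dhh$ is comparable to $\min\{1,|y|^2\}$. Hence, for $|h|\leq\delta$ and $0\leq s\leq1$,
\begin{equation}\label{eq:Kbounds}
\|\tau_h\bfu\|_2^2+\|\bfu-\bfu_\delta\|_2^2+\delta^2\|\bfu-\hat\bfu_0\|_2^2\leq c\,K_\delta(\bfu),\qquad K_\delta(\bfu)\leq c\,\delta^{2s}\|\bfu\|_{H^s}^2.
\end{equation}
The two representations in \eqref{eq:K}, together with \eqref{eq:phi}, also give
\begin{equation}\label{eq:noise}
\sum_kK_\delta(P_Ng_k(\bfu))\leq\sum_kK_\delta(g_k(\bfu))\leq L\,K_\delta(\bfu).
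\end{equation}
The next two lemmas are deterministic. They describe the effect of testing the convective and the viscous term with $\bfu-\bfu_\delta$.

\begin{lemma}\label{lem:conv}
For $\bfu\in C^\infty_{\Div}(\mt)$ we have
\[
|\langle(\bfu\cdot\nabla)\bfu,\bfu-\bfu_\delta\rangle|\leq c\,\delta^{-1}K_\delta(\bfu)^{q/n}\|\bfu\|_{1,q}^q.
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:polar} with $\bfz=(\bfu\cdot\nabla)\bfu$. We have
\[
\tau_h\bfz=(\bfu\cdot\nabla_x)\tau_h\bfu+(\tau_h\bfu\cdot\nabla_h)\tau_h\bfu.
\]
The first summand is orthogonal to $\tau_h\bfu$ in $L^2(\mt)$. Since $\Div_h\tau_h\bfu=0$, the scalar product of the second with $\tau_h\bfu$ equals $\frac12\Div_h(|\tau_h\bfu|^2\tau_h\bfu)$. Integrating by parts in $h$, we obtain the identity of \cite{DuRo},
\[
\langle(\bfu\cdot\nabla)\bfu,\bfu-\bfu_\delta\rangle=-\frac14\int_{\R^n}\int_\mt\nabla\rho_\delta(h)\cdot\tau_h\bfu\,|\tau_h\bfu|^2\dx\dhh.
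\]
The choice of $q$ means that $\frac{3-q}{2}=\frac qn$. So H\"older's inequality, \eqref{eq:sob} and \eqref{eq:Kbounds} give
\[
\|\tau_h\bfu\|_3^3\leq\|\tau_h\bfu\|_2^{3-q}\,\|\tau_h\bfu\|_{\frac{nq}{n-q}}^q\leq c\,K_\delta(\bfu)^{q/n}\|\bfu\|_{1,q}^q\qquad(|h|\leq\delta).
\]
It remains to note that $\|\nabla\rho_\delta\|_{L^1}=c/\delta$.
\end{proof}

\begin{lemma}\label{lem:visc}
Let $p:\mt\to[p^-,p^+]$ be $c_p$-Lipschitz, and let $\bfu$ be smooth with $K_\delta(\bfu)\leq2$. Then
\begin{multline*}
D_\delta(\bfu):=\int_\mt\big(1+|\ep(\bfu)|+|\ep(\bfu_\delta)|\big)^{q-2}|\ep(\bfu-\bfu_\delta)|^2\dx\\
\leq c\,\langle\bfS_p(\ep(\bfu)),\ep(\bfu-\bfu_\delta)\rangle+c\,\delta^{1/2}\int_\mt\big(1+|\ep(\bfu)|^p\big)\dx.
\end{multline*}
\end{lemma}

\begin{proof}
Write $\bfA=\ep(\bfu)$ and $\bfB=\rho_\delta*\bfA$. The stress $\bfS_p$ is the gradient of
\[
F_p(\bfxi)=\mu\int_0^{|\bfxi|}(1+z)^{p-2}z\,\dd z.
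\]
The Hessian of $F_p$ has the eigenvalues $\mu(1+|\bfxi|)^{p-2}$ and $\mu(1+|\bfxi|)^{p-3}(1+(p-1)|\bfxi|)$. Therefore
\begin{equation}\label{eq:hess}
\nabla^2F_p(\bfxi)\geq\mu(q-1)(1+|\bfxi|)^{p-2}\geq\mu(q-1)(1+|\bfxi|)^{q-2},
\end{equation}
and Taylor's formula gives
\begin{equation}\label{eq:taylor}
\tfrac{\mu(q-1)}{2}\,D_\delta(\bfu)\leq\langle\bfS_p(\bfA),\bfA-\bfB\rangle+\int_\mt\big(F_p(\bfB)-F_p(\bfA)\big)\dx.
\end{equation}
For constant $p$ the last integral is non-positive by Jensen's inequality. In general, let $\underline p(x)=\min_{|h|\leq\delta}p(x+h)$. Since $F_p$ is convex in $\bfxi$ and increasing in $p$,
\[
F_{\underline p(x)}(\bfB(x))\leq\int_{\R^n}\rho_\delta(h)\,F_{p(x+h)}(\bfA(x+h))\dhh.
\]
By \eqref{eq:Kbounds} we have $\|\bfB\|_\infty\leq\|\nabla\rho_\delta\|_{L^2}\|\bfu-\hat\bfu_0\|_2\leq c\,\delta^{-4}$. As $0\leq p-\underline p\leq c_p\delta$, it follows that
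\[
F_p(\bfB)\leq(1+\|\bfB\|_\infty)^{c_p\delta}F_{\underline p}(\bfB)\leq(1+c\,\delta^{1/2})\,F_{\underline p}(\bfB).
\]
Combining these inequalities and integrating in $x$, we bound the last integral in \eqref{eq:taylor} by $c\,\delta^{1/2}\int_\mt F_p(\bfA)\dx$. Finally, $F_p(\bfA)\leq c(1+|\bfA|^p)$.
\end{proof}

\begin{proposition}\label{prop:key}
There is $\gamma>0$ such that, for all $N$ and all $0<\delta<\frac12$,
\begin{equation}\label{eq:key}
\E\int_0^T\|\bfv^N-\bfv^N_\delta\|_{1,q}^q\dt\leq c\,\delta^\gamma.
\end{equation}
\end{proposition}

\begin{proof}
Let $s=1+\frac n2-\frac n{p^-}\leq1$. Condition \eqref{eq:threshold} is equivalent to $\frac nq<2s$, so we can fix
\[
\theta\in\big(\tfrac nq,2s\big),\qquad\eta=\delta^\theta.
\]
Note that $\theta>1$. We abbreviate $\bfv=\bfv^N$, $\bfw=\bfv-\bfv_\delta\in X_N$ and $K=K_\delta(\bfv)$. Since $\bfw$ has mean zero, by \eqref{eq:korn} it suffices to estimate $\E\int_0^T\|\ep(\bfw)\|_q^q\dt$. We split $\Omega\times(0,T)$ into two sets.

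\emph{1. The set $\{K\leq\eta\}$.} It\^o's formula for the quadratic form $K_\delta$ reads
\begin{align*}
\dd K+2\langle\bfS_p(\ep(\bfv)),\ep(\bfw)\rangle\dt
&=\Big(2\langle\bff-(\bfv\cdot\nabla)\bfv,\bfw\rangle+\sum_{k\leq N}K_\delta(P_Ng_k(\bfv))\Big)\dt\\
&\quad+2\sum_{k\leq N}\langle g_k(\bfv),\bfw\rangle\,\dd\beta_k.
\end{align*}
Choose a concave $\psi\in C^2([0,\infty))$ with $\psi(0)=0$, $\psi'=1$ on $[0,\eta]$ and $\psi'=0$ on $[2\eta,\infty)$. Then $0\leq\psi\leq2\eta$ and $0\leq\psi'\leq1$. By concavity, $\dd\psi(K)\leq\psi'(K)\,\dd K$. The stochastic integral has mean zero by Lemma~\ref{lem:apriori}. Since $K\leq2\eta$ wherever $\psi'(K)\neq0$, Lemma~\ref{lem:conv}, \eqref{eq:Kbounds} and \eqref{eq:noise} give
\begin{align*}
&\E\int_0^T\psi'(K)\langle\bfS_p(\ep(\bfv)),\ep(\bfw)\rangle\dt\\
&\qquad\leq\eta+c\,\E\int_0^T\Big(\eta^{1/2}\|\bff\|_2+\delta^{-1}\eta^{q/n}\|\bfv\|_{1,q}^q+\eta\Big)\dt\leq c\,\delta^{\gamma_0},
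\end{align*}
where $\gamma_0=\min\{\frac12,\frac{\theta q}{n}-1\}>0$. We multiply the inequality of Lemma~\ref{lem:visc} by $\psi'(K)$ and use the energy estimate to obtain
\[
\E\int_0^T\mathbf 1_{\{K\leq\eta\}}D_\delta(\bfv)\dt\leq\E\int_0^T\psi'(K)D_\delta(\bfv)\dt\leq c\,\delta^{\gamma_0}.
\]
By H\"older's inequality and \eqref{eq:space},
\begin{align*}
\E\int_0^T\mathbf 1_{\{K\leq\eta\}}\|\ep(\bfw)\|_q^q\dt
&\leq(c\,\delta^{\gamma_0})^{\frac q2}\Big(\E\int_Q\big(1+|\ep(\bfv)|+|\ep(\bfv_\delta)|\big)^q\dx\dt\Big)^{1-\frac q2}\\
&\leq c\,\delta^{\gamma_0q/2}.
\end{align*}

\emph{2. The set $\{K>\eta\}$.} Here \eqref{eq:Kbounds} and \eqref{eq:sob} give $\delta^\theta<c\,\delta^{2s}\|\bfv\|_{1,p^-}^2$, that is, $1\leq c\,\delta^{s-\theta/2}\|\bfv\|_{1,p^-}$. Consequently
\[
\|\ep(\bfw)\|_q^q\leq c\,\|\bfv\|_{1,p^-}^q\leq c\,\delta^{(s-\theta/2)(p^--q)}\|\bfv\|_{1,p^-}^{p^-}.
\]
The exponent of $\delta$ is positive, and \eqref{eq:space} completes the proof.
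\end{proof}

\subsection{Compactness}\label{subsec:comp}
The rest of the proof uses only Lemma~\ref{lem:apriori}, the estimate \eqref{eq:key}, and the facts that $1<q<2$ and $W^{1,q}\hookrightarrow L^2$. Consider the separable Banach spaces
\begin{align*}
\mathcal X_\bfv&=C([0,T];H^{-1})\cap L^q(0,T;W^{1,q}_{\Div}(\mt)),\\
\mathcal X&=\mathcal X_\bfv\times L^2_{\Div}(\mt)\times L^2(Q)\times C^0([0,T]\times\mt)\times C([0,T];\mathfrak U_0).
\end{align*}

\begin{proposition}\label{prop:tight}
The laws of $(\bfv^N,\bfv_0,\bff,p,W)$, $N\in\mathbb N$, are tight on $\mathcal X$.
\end{proposition}

\begin{proof}
The law of the last four components is a fixed measure on a Polish space, so only $\bfv^N$ needs attention. We have $\|\bfu-\bfu_\delta\|_{H^{-1}}\leq c\,\delta\|\bfu\|_2$. By this, the energy estimate and \eqref{eq:key}, there are numbers $\delta_i>0$ with $\E\|\bfv^N-\bfv^N_{\delta_i}\|_{\mathcal X_\bfv}\leq4^{-i}$ for all $N$. Let
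\[
\mathcal B_R=\Big\{\bfu\in\mathcal X_\bfv:\ \|\bfu\|_{C^\alpha([0,T];H^{-3})}+\sum_{i\geq1}2^i\|\bfu-\bfu_{\delta_i}\|_{\mathcal X_\bfv}\leq R\Big\}.
\]
Markov's inequality and \eqref{eq:time} give $\p(\bfv^N\notin\mathcal B_R)\leq c/R$. Mollification is a compact map from $H^{-3}$ to $H^1$. So, by Arzel\`a--Ascoli, the set $\{\bfu_{\delta_i}:\bfu\in\mathcal B_R\}$ is relatively compact in $C([0,T];H^1)$, and hence in $\mathcal X_\bfv$. Every element of $\mathcal B_R$ lies within distance $2^{-i}R$ of this set. Thus $\mathcal B_R$ is totally bounded, and its closure is compact.
\end{proof}

By the theorems of Prokhorov and Skorokhod \cite[Chap.~I, Thms.~2.6, 2.7]{IkWa}, a tight sequence of laws on a Polish space has a subsequence that is realised by almost surely convergent random variables. We pass to this subsequence and to the new (completed) probability space, keeping the symbol $\bfv^N$. Then
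\begin{equation}\label{eq:as}
(\bfv^N,\bfv_0^N,\bff^N,p^N,W^N)\to(\bfv,\bfv_0,\bff,p,W)\quad\text{in }\mathcal X\text{ almost surely},
\end{equation}
and the left-hand side has the law considered in Proposition~\ref{prop:tight}.

\subsection{Conclusion}\label{subsec:con}
The triple $(\bfv_0,\bff,p)$ has law $\Lambda$, and $\bfv(0)=\lim P_N\bfv_0^N=\bfv_0$. The quantity inside the expectation in \eqref{eq:energy} is lower semicontinuous under the convergence \eqref{eq:as}. So \eqref{eq:energy} follows from Lemma~\ref{lem:apriori} and Fatou's lemma. In particular, the paths of $\bfv$ are bounded in $L^2$. Being continuous in $H^{-1}$, they are weakly continuous in $L^2$.

By \eqref{eq:as}, $\|\bfv^N-\bfv\|_2\to0$ in measure on $\Omega\times(0,T)$, and $\bfS_{p^N}(\ep(\bfv^N))\to\bfS_p(\ep(\bfv))$ in measure on $\Omega\times Q$. These sequences are bounded in $L^4$ and $L^m$, respectively. Vitali's theorem yields
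\begin{equation}\label{eq:strong}
\bfv^N\to\bfv\ \text{ in }L^2(\Omega\times Q),\qquad\bfS_{p^N}(\ep(\bfv^N))\to\bfS_p(\ep(\bfv))\ \text{ in }L^1(\Omega\times Q).
\end{equation}

Let $(\mf_t)$ be the usual augmentation of the filtration generated by
\[
\mathcal H_t=\big(\bfv_0,\bff,p,\bfv|_{[0,t]},W|_{[0,t]}\big),\qquad\text{where }\bfv|_{[0,t]}\in C([0,t];H^{-1}),
\]
and define $\mathcal H^N_t$ in the same way. The data $\bff$ and $p$ are $\mf_0$-measurable, and $\bfv$ is adapted and weakly continuous. So all three are progressively measurable. The increments of $W^N$ after time $t$ are independent of $\mathcal H_t^N$, and independence is preserved under almost sure limits. Since its paths are continuous, $W$ is a cylindrical $(\mf_t)$-Wiener process.

We identify the stochastic integral by the elementary method of Ondrej\'at \cite{On}. Fix $\bfphi\in X_{N_0}$. Let $M(t)$ be the left-hand side of \eqref{eq:weak}, and put $G_k=\langle g_k(\bfv),\bfphi\rangle$. Let $M^N$ be the same expression in $(\bfv^N,\bff^N,p^N)$, and put $G_k^N=\mathbf 1_{k\leq N}\langle g_k(\bfv^N),\bfphi\rangle$. By \eqref{eq:as}, \eqref{eq:strong} and \eqref{eq:phi}, $M^N(t)\to M(t)$ in probability and $(G_k^N)\to(G_k)$ in $L^2(\Omega\times(0,T);\ell^2)$. For $N\geq N_0$ the processes
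\begin{equation}\label{eq:mart}
M^N,\qquad(M^N)^2-\int_0^\cdot\sum_k(G_k^N)^2\ds,\qquad M^N\beta_k^N-\int_0^\cdot G_k^N\ds
\end{equation}
are martingales for the filtration generated by $\mathcal H^N_t$. Indeed, this is a property of the law, and it holds on the original space by \eqref{eq:gal}. They are bounded in $L^2(\Omega)$ by Burkholder--Davis--Gundy and \eqref{eq:energy} with $r=2$, so they converge in $L^1(\Omega)$ at each time.

Multiply their increments over $[t,t']$ by a bounded continuous function of $\mathcal H_t^N$, take expectations and let $N\to\infty$. This shows that the processes \eqref{eq:mart}, formed with $M,G_k,\beta_k$, are martingales for the filtration generated by $\mathcal H_t$. By continuity of paths they are $(\mf_t)$-martingales. Hence the continuous martingale $M-\sum_k\int_0^\cdot G_k\,\dd\beta_k$ starts at zero and has quadratic variation
\[
(1-2+1)\int_0^\cdot\sum_kG_k^2\ds=0.
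\]
This is \eqref{eq:weak} for $\bfphi\in X_{N_0}$. For general $\bfphi\in C^\infty_{\Div}(\mt)$ we use that $P_{N_0}\bfphi\to\bfphi$ in $C^1(\mt)$ as $N_0\to\infty$. Theorem~\ref{thm:main} is proved.\hfill$\Box$

\section{The case $n=2$}\label{sec:2d}

For the supplementary Theorem~\ref{thm:2d} we test with $\Delta\bfv^N$, as in \cite{MNRR,BG}. The convective term then drops out.

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Fix $q\in(1,p^-)$. By Sections~\ref{subsec:comp} and~\ref{subsec:con}, it suffices to prove \eqref{eq:key} with this $q$ for the solutions $\bfv=\bfv^N$ of \eqref{eq:gal}. Put $U=1+|\ep(\bfv)|$, $Y=1+\|\nabla\bfv\|_2^2$ and
\[
Z=\int_{\mathbb T^2}U^p\dx,\qquad I=\int_{\mathbb T^2}U^p\ln^2U\dx,\qquad D=\int_{\mathbb T^2}U^{p-2}|\nabla\ep(\bfv)|^2\dx.
\]
The chain rule, \eqref{eq:hess}, \eqref{eq:p} and Young's inequality give $\langle\nabla[\bfS_p(\ep(\bfv))],\nabla\ep(\bfv)\rangle\geq D/c-cI$. On $\mathbb T^2$ we have $\langle(\bfv\cdot\nabla)\bfv,\Delta\bfv\rangle=0$. So It\^o's formula and \eqref{eq:phi} yield
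\begin{equation}\label{eq:Y}
\dd Y+c^{-1}D\dt\leq c\,(I+Y+\|\nabla\bff\|_2^2)\dt+2\sum_{k\leq N}\langle\nabla[g_k(\bfv)],\nabla\bfv\rangle\,\dd\beta_k.
\end{equation}
To bound $I$, note that $\|U^{p/2}\|_4^2\leq c\|U^{p/2}\|_{1,2}^2\leq c(D+I+Z)$. For $\lambda\geq1$ we have $\ln^4U\leq c\,U^2/(\lambda Y)$ on $\{U>\lambda Y\}$, and $\int U^2\dx\leq cY$. Splitting $I$ at this level and using Cauchy--Schwarz, we get
\[
I\leq Z\ln^2(\lambda Y)+c\,\lambda^{-1/2}(D+I+Z).
\]
For large $\lambda$ this gives $I\leq c\,\lambda^{-1/2}D+c(\lambda)ZY^{1/2}$, and the first term can be absorbed in \eqref{eq:Y}. We now apply It\^o's formula to the concave function $Y^{1/2}$. The stochastic integral has mean zero, since $Y$ is controlled by $1+\|\bfv\|_2^2$ for fixed $N$. Gronwall's lemma, \eqref{eq:H1data} and the bound $\E\int_0^TZ\dt\leq c$ lead to
\[
\E\int_0^T\big(DY^{-1/2}+Y^{1/2}+Z\big)\dt\leq c.
\]
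Since $U^{2-p}\leq U^p$, we have
\[
\|\ep(\bfv-\bfv_\delta)\|_1^2\leq\delta^2\|\nabla\ep(\bfv)\|_1^2\leq\delta^2DZ\leq\delta^2\big(DY^{-1/2}+Y^{1/2}+Z\big)^3.
\]
Hence $\E\int_Q|\ep(\bfv-\bfv_\delta)|^{2/3}\dx\dt\leq c\,\delta^{2/3}$. On the other hand, $\ep(\bfv-\bfv_\delta)$ is bounded in $L^{p^-}(\Omega\times Q)$ by \eqref{eq:space}. H\"older's inequality and \eqref{eq:korn} give \eqref{eq:key}.
\end{proof}

\end{document}
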